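# Certified Phases and a Missed Modulated Region in a Machine-Learned Antiferroelectric Phase Diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigorous analysis is presented of the PbZrO₃-inspired lattice potential whose phase diagram was recently constructed by soft contrastive learning on an 8×8 lattice. That diagram has four phases: paraelectric, ferroelectric, and two antiferroelectric ones. First, closed-form lower bounds determine all ground states on more than 61% of the published parameter window, for every lattice size divisible by four. Second, the diagram is shown to be incomplete. Explicit stripes of periods five, six and eight have lower energy than all four phases along the whole ferroelectric–antiferroelectric line in the window, and along half of the paraelectric–antiferroelectric line. The period-eight stripe fits on the original lattice, yet all polarization descriptors used for training vanish on it. Third, the ground-state problem is solved for every coupling strength when the soft-mode coefficient is sufficiently negative. There the reported list of phases is complete.

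## I. Introduction

Competing interactions produce energy landscapes with many nearly degenerate minima, and the relevant orderings are often unknown in advance. Machine learning can extract candidate orderings from simulation data without a prescribed order parameter [1,2]. Beneš, Baláž, Bohdanov and Hlinka [3] recently combined simulated annealing, contrastive learning and gradient relaxation for this purpose. For a two-dimensional extension of a PbZrO₃ (PZO) potential [4], they found a paraelectric (PE) phase, a ferroelectric (FE) phase, and two antiferroelectric phases, AFE A and AFE B. AFE A has a degenerate variant, AFE A′.

Such a search gives upper bounds on the energy at one lattice size. As its authors note, it may miss a phase. Excluding this possibility requires lower bounds.

Lower bounds have traditionally come from the Luttinger–Tisza method [5] or from cluster decompositions [6]. Adding terms that sum to zero over the lattice can make a cluster bound exact [7]. Paul and Refael recently developed a convergent semidefinite hierarchy for classical spins [8], and Keren, Zhang and Zhou obtained an exact plaquette certificate for a frustrated spin model [9]. Both works treat compact spins, whereas the PZO potential couples two unbounded fields. Certified phase discovery has also been formulated for gapped quantum systems [10]. We know of no earlier rigorous result on the ground states of the potential of Ref. [3].

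We make three contributions. First, we certify the PE, FE and AFE B phases on explicit regions. Second, we exhibit a band where none of the four reported phases is a ground state. Third, we determine all ground states, including both first-order transition lines, deep in the ordered regime. Long-period states between uniform and ↑↑↓↓ order are familiar from the axial next-nearest-neighbor Ising model and from frustrated φ⁴ chains [11]. Modulated competitors have also been discussed for PZO itself [12]. These works motivate our trial states.

Section II defines the potential, and Sec. III develops the bounds. The results are given in Sec. IV, discussed in Sec. V and summarized in Sec. VI. The longest proof is in Appendix A.

## II. PZO-motivated potential

### A. 2D effective potential

Each site $(m,n)$ of a periodic $N\times N$ lattice carries a polarization $P=(r,s)$ and a hidden field $(\phi,\psi)$. Put

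$$u=\frac{s-r}{\sqrt2},\quad v=\frac{s+r}{\sqrt2},\quad \rho=r^2+s^2,\quad U(x)=\frac{x^2}{2}+\frac{x^4}{4}.$$

We label a plaquette by its lower left site. Its corners $1,2,3,4$ are $(m,n)$, $(m+1,n)$, $(m+1,n+1)$, $(m,n+1)$. Define

$$a=\frac{r_1-r_3}{2},\quad b=\frac{s_2-s_4}{2},\quad c=\frac{s_1-s_3}{2},\quad d=\frac{r_2-r_4}{2},\quad D=a+b,$$

and let $a',b',c',d'$ be the corresponding half-sums. With the constants of Ref. [3], the potential is

$$V=\sum_{m,n}\Big[V_{\rm soft}+V'_{\rm soft}+U(\phi_1)+U(\psi_1)+V'_{\rm hard}+\kappa D\phi_1\psi_1\Big],\tag{1}$$

where

$$\begin{aligned}
V_{\rm soft}&=\tfrac{\alpha}{2}\rho+\tfrac14\rho^2+\tfrac12r^2s^2,\\
V'_{\rm soft}&=\tfrac12\big[(v_1-v_2)^2+(u_1-u_4)^2\big]+\tfrac52\big[(u_1-u_2)^2+(v_1-v_4)^2\big]+20(c^2+d^2),\\
V'_{\rm hard}&=5\big[(\psi_1-\psi_3)^2+(\phi_2-\phi_4)^2\big].
\end{aligned}\tag{2}$$

The *window* studied in Ref. [3] is $-10\le\alpha\le10$, $0\le\kappa\le10$. We write $\langle\cdot\rangle$ for a lattice average, $e=V/N^2$, $t_+=\max(t,0)$ and $t_-=\min(t,0)$. We also define

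$$F(D)=\tfrac12(\kappa|D|-1)_+^2,\qquad Z=\sqrt{(\kappa|D|-1)_+}.$$

### B. Reported phases

In PE all fields vanish. In FE the hidden field vanishes, and $P$ is uniform along the $r$ or $s$ axis with $\rho=-\alpha$. The better of these two states has energy $e_0=-\alpha_-^2/4$.

The antiferroelectric patterns of amplitude $x$ are as follows, with $k=n-m$:

$$\text{A:}\quad r=0,\quad s_k=x\,(1,1,-1,-1,\dots),\quad \phi=Z,\quad \psi=-Z\,\mathrm{sgn}D;\tag{3}$$

$$\text{B:}\quad r_{m,n}=\tfrac x2\big[(-1)^m+(-1)^n\big],\quad s_{m,n}=r_{m+1,n},\quad \phi=Z\cos\tfrac{\pi(m+n)}2,\quad \psi=-Z\cos\tfrac{\pi(m-n)}2.\tag{4}$$

Each name includes all translates, symmetry images and equal-energy sign choices of the hidden field. Thus A includes A′.

In A we have $|D|=x$ everywhere. In B we have $|D|=2x$ on half of the plaquettes and $D=0$ on the rest. Substitution gives

$$e_A(x)=\Big(\frac\alpha2+6\Big)x^2+\frac{x^4}4-F(x),\qquad e_B(x)=\Big(\frac\alpha2+30\Big)x^2+\frac{x^4}4-\frac{F(2x)}2.\tag{5}$$

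Let $e_A$ and $e_B$ denote the minima over $x\ge0$. The energy predicted by the four reported phases is $e_4=\min(e_0,e_A,e_B)$.

The formula for AFE B printed in Ref. [3] has $D\equiv0$, so it gains nothing from the coupling. Reversing the sign of $r$ turns its polarization into a translate of Eq. (4), which we take to be the intended state.

## III. Methods

The analysis has four steps. We (A) eliminate the hidden field, (B) write the harmonic energy as a sum of squares, (C) bound the coupling by a quartic polynomial, and (D) construct trial stripes.

### A. Elimination of the hidden field

Since $2|\phi\psi|\le\phi^2+\psi^2$ and $F=Z^4/2$,

$$U(\phi)+U(\psi)+\kappa D\phi\psi\ge-F(D)+\tfrac14(\phi^2-Z^2)^2+\tfrac14(\psi^2-Z^2)^2.$$

Hence $V=\Phi[P]+R$, where $\Phi[P]=\sum[V_{\rm soft}+V'_{\rm soft}-F(D)]$ and

$$R\ge\sum\Big[\tfrac14(\phi^2-Z^2)^2+\tfrac14(\psi^2-Z^2)^2+V'_{\rm hard}\Big]\ge0.\tag{6}$$

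We have $R=0$ exactly when $\phi^2=\psi^2=Z^2$, $D\phi\psi\le0$ and $V'_{\rm hard}=0$ everywhere. All the reported phases satisfy these conditions.

### B. Plaquette identities

A horizontal bond contributes $\frac32|\Delta P|^2-2\Delta r\Delta s$ to $V'_{\rm soft}$. A vertical bond contributes $\frac32|\Delta P|^2+2\Delta r\Delta s$. Sharing each bond between its two plaquettes gives $\langle V'_{\rm soft}\rangle=\langle G\rangle$, with

$$G=3(a^2+b^2)+23(c^2+d^2)+3(a'-d')^2+3(b'-c')^2+4(ab+cd).\tag{7}$$

Translation invariance gives

$$\langle ab\rangle=\langle cd\rangle,\qquad \langle\rho\rangle=\langle a^2+b^2+a'^2+b'^2\rangle=\langle c^2+d^2+c'^2+d'^2\rangle.\tag{8}$$

For the first identity, let $C_{i,j}=\langle r_{m,n}s_{m+i,n+j}\rangle$. Both sides equal $\frac14(C_{1,0}+C_{-1,0}-C_{0,1}-C_{0,-1})$.

For $\mu>0$, Eq. (8) yields three equivalent forms of $Q_\mu=\langle G-\mu D^2\rangle$:

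$$Q_\mu=\big\langle(6-\mu)\rho+\mu(a'^2+b'^2)-6(a'd'+b'c')+20(c^2+d^2)-(2\mu-8)cd\big\rangle,\tag{9}$$

$$Q_\mu=\Big\langle\big(6-\mu-\tfrac9\mu\big)\rho+\mu\big(a'-\tfrac{3d'}\mu\big)^2+\mu\big(b'-\tfrac{3c'}\mu\big)^2+\big(20+\tfrac9\mu\big)(c^2+d^2)-(2\mu-8)cd\Big\rangle,\tag{10}$$

$$Q_\mu=\big\langle(30-2\mu)\rho+\mu(a'^2+b'^2)-6(a'd'+b'c')+(\mu-24)(c'^2+d'^2)+(\mu-4)(c-d)^2\big\rangle.\tag{11}$$

The form in $(c,d)$ in Eq. (10) is positive definite for $\mu\le24$. The form in the primed variables in Eq. (11) is positive definite when $\mu(\mu-24)>9$.

### C. Quartic bound on the coupling

Convexity gives $\langle D^4\rangle\le8\langle a^4+b^4\rangle\le8\langle r^4+s^4\rangle\le8\langle\rho^2\rangle$. Suppose that $F(D)\le\mu D^2+\nu D^4$ for all $D$, with $\nu\ge0$. Then every configuration satisfies

$$e\ge\big\langle\tfrac\alpha2\rho+(\tfrac14-8\nu)\rho^2+\tfrac12r^2s^2\big\rangle+Q_\mu+R/N^2.\tag{12}$$

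For AFE B we need a majorant of $F$ that is exact at two values of $|D|$. Given $\ell>0$ with $T=\kappa\ell>2$, choose

$$\mu=\frac{(T-1)(T-2)}{2\ell^2},\qquad \nu=\frac{T-1}{2\ell^4}.\tag{13}$$

With $y=|D|/\ell$,

$$2(\mu D^2+\nu D^4)-(Ty-1)^2=(y-1)^2\big[(T-1)y^2+2(T-1)y-1\big].$$

The square bracket is positive for $y\ge1/T$, and $F=0$ for smaller $y$. Therefore $F\le\mu D^2+\nu D^4$, with equality at $D=0$ and at $|D|=\ell$.

### D. Trial stripes

Let $r=0$, and let the other fields depend only on $k=n-m$, with period $L$. Then $D_k=(s_{k-1}-s_{k+1})/2$. Choose the sign of each $\psi_k$ so that $D_k\phi_k\psi_k\le0$. Summing over one period gives $Le=E+\alpha M-\kappa J$, where

$$\begin{aligned}
E&=\sum_k\Big[\tfrac14s_k^4+3(s_{k+1}-s_k)^2+U(\phi_k)+U(\psi_k)+5(\phi_{k+1}-\phi_{k-1})^2\Big],\\
M&=\tfrac12\sum_ks_k^2,\qquad J=\sum_k|D_k\phi_k\psi_k|.
\end{aligned}\tag{14}$$

Table I defines three stripes. All its entries are exact terminating decimals.

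**Table I.** Trial stripes. The five summands of $E$ are listed in the order of Eq. (14).

| | $S_6$ | $S_8$ | $S_5$ |
|---|---|---|---|
| $s$ | (2.4, 3.6, 2.4), then its negative | (1.2, 2.6, 2.6, 1.2), then its negative | (0, 2.3, 1.5, −1.5, −2.3) |
| $\phi$ | (3, 2.3, 3), twice | (2.3, 2, 2, 2.3), twice | (2.9, 2.3, 2.7, 2.7, 2.3) |
| $\lvert\psi\rvert$ | (3.1, 0, 3.1), twice | (2.5, 1.6, 1.6, 2.5), twice | (3, 1.8, 2.8, 2.8, 1.8) |
| summands | 117.1584, 155.52, 118.28205, 111.5721, 9.8 | 47.7712, 58.08, 62.5641, 63.2361, 3.6 | 16.5233, 62.58, 75.031125, 71.8116, 2 |
| $E$ | 512.33255 | 235.2514 | 227.946025 |
| $M$ | 24.48 | 16.4 | 7.54 |
| $J$ | 111.6 | 52.66 | 54.948 |

## IV. Results

### A. Certified regions

Let $\gamma(\alpha)=\frac12\big(\sqrt\alpha+\sqrt{\alpha+24}\big)$.

**Theorem 1.** *The ground states of $V$ are exactly*

*(a) the FE states, for $\alpha<0$, $0\le\kappa\le\sqrt6$ and every $N$;*

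*(b) the PE state, for $0\le\alpha\le10$, $0\le\kappa\le\gamma(\alpha)+0.35$ and every $N$;*

*(c) the AFE B states of optimal amplitude, for $\alpha\le10$, $\kappa\ge7.12$ and every $N$ divisible by 4.*

*Proof.* (a) Here $F\le3D^2$, so we take $\mu=3$ and $\nu=0$. Equation (10) gives $Q_3\ge0$, and Eq. (12) gives $e\ge-\alpha^2/4$.

Equality requires $\rho=-\alpha$, $rs=0$, $c=d=0$, $a'=d'$, $b'=c'$ and $R=0$. It also requires $D=0$, since $F<3D^2$ otherwise. Then $\langle a^2\rangle=-\langle ab\rangle=-\langle cd\rangle=0$, so $a=b=0$. Hence $P$ is uniform and the hidden field vanishes.

(b) Take $\mu=\gamma^2/2$. Since $\sqrt6\le\gamma<4.5$, we have $\mu<24$. Moreover,

$$\mu+9/\mu-6=\tfrac12(\gamma-6/\gamma)^2=\alpha/2.$$

As $F$ increases with $\kappa$, it suffices to majorize it at $\kappa=\gamma+z$, with $z=0.35$. For $|D|\le1/z$ we have $F\le\mu D^2$. Otherwise put $y=1/|D|<z$. Either $F=0$, or

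$$\frac{F-\mu D^2}{D^4}=\tfrac12y^2(z-y)(2\gamma+z-y)\le\tfrac{2}{27}z^3(2\gamma+z)<0.03.$$

We may therefore take $\nu=0.03$. Equations (10) and (12) give $e\ge0.01\langle\rho^2\rangle+R/N^2$. This bound vanishes only in PE.

(c) For $2\kappa x>1$,

$$e_B'(x)=x^3+(\alpha+60-2\kappa^2)x+\kappa.$$

At $x=5.48$ this cubic is negative for $(\alpha,\kappa)=(10,7.12)$. Its value decreases when $\alpha$ is lowered or $\kappa$ is raised. Its largest root $x_0$ therefore exceeds $5.48$, and $x_0^2>2\kappa^2-70-\kappa/5>\kappa$.

Use Eq. (13) with $\ell=2x_0$. Then

$$\mu>\tfrac12\Big(7.12-\frac1{10.96}\Big)\Big(7.12-\frac2{10.96}\Big)>24.38,\qquad 8\nu<\frac{\kappa}{2x_0^3}<\frac14.$$

Thus $\mu(\mu-24)>9$. Equations (11) and (12) give $e\ge\langle w(\rho)\rangle$, where

$$w(\rho)=(\alpha/2+30-2\mu)\rho+(1/4-8\nu)\rho^2$$

is strictly convex. The majorant, applied at $D=2x$, gives $w(x^2)\le e_B(x)$, with equality at $x_0$. Since $e_B'(x_0)=0$, it follows that $w'(x_0^2)=0$. Hence $e\ge w(x_0^2)=e_B(x_0)$, and Eq. (4) attains this value.

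Equality requires $\rho=x_0^2$, $rs=0$, $a'=b'=c'=d'=0$, $c=d$ and $R=0$. Thus $P$ changes sign under both diagonal translations, and $s_{m,n}=r_{m+1,n}$. The four possible values of $P_{0,0}$ give four translates of the polarization in Eq. (4). The condition $R=0$ then fixes the hidden field up to an overall sign. ∎

Inside the window these regions have areas $10\sqrt6$, $\frac13(10^{3/2}+34^{3/2}-24^{3/2})+3.5$ and $57.6$. Their sum exceeds 123, out of a total of 200. Theorem 1 also places the continuous PE–FE transition exactly at $\alpha=0$ for $\kappa\le\sqrt6$.

### B. The missed region

By Eq. (5), $e_A\ge e_0$ holds exactly when $\kappa\le\kappa_c(\alpha)$, where

$$\kappa_c(\alpha)=\min_{x>0}\frac{1+\sqrt{(12+\alpha_+)x^2+\frac12(x^2+\alpha_-)^2}}{x}.\tag{15}$$

Taking $x=2$ shows that $\kappa_c<5$ for $-10\le\alpha\le5$. For such couplings, $e_B(x)-e_0\ge(30-\kappa^2)x^2\ge0$. Thus $e_4=e_0$ for $\kappa\le\kappa_c$. In the four-phase diagram, $\kappa_c$ is the line where FE or PE gives way to AFE A.

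**Theorem 2.** *For every $\alpha\in[-10,5]$ there is an open interval of couplings, containing $\kappa_c(\alpha)$, on which a stripe of Table I has $e<e_4$. One may use $S_6$ for $\alpha\in[-10,-5]$, $S_8$ for $\alpha\in[-5,-2]$, and $S_5$ for $\alpha\in[-2,5]$.*

*None of the four reported phases is then a ground state, either for $N$ divisible by the period or for any sufficiently large $N$.*

*Proof.* Let $0<\theta<1/\sqrt2$ with $1+\theta\alpha_->0$. By the Cauchy–Schwarz inequality, the square root in Eq. (15) is at least

$$x\sqrt{(12+\alpha_+)(1-2\theta^2)}+\theta(x^2+\alpha_-).$$

Minimizing over $x$ gives

$$\kappa_c(\alpha)\ge k_\theta(\alpha):=\sqrt{(12+\alpha_+)(1-2\theta^2)}+2\sqrt{\theta(1+\theta\alpha_-)}.\tag{16}$$

A stripe $S$ has $e<e_0$ exactly when

$$\kappa>\kappa_S(\alpha):=\frac{E+\alpha M+L\alpha_-^2/4}{J}.$$

On each side of $\alpha=0$, the function $k_\theta$ is concave and $\kappa_S$ is convex. It therefore suffices to check $\kappa_S<k_\theta$ at the endpoints listed in Table II.

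Consequently $e<e_0=e_4$ for $\kappa_S<\kappa\le\kappa_c$. By continuity, $e<e_4$ also holds slightly above $\kappa_c$. If $L$ does not divide $N$, truncating the stripe changes its energy per site by $O(1/N)$. ∎

**Table II.** Endpoint checks. The values of $\kappa_S$ are rounded up, and those of $k_\theta$ are rounded down.

| Stripe | $\theta$ | $\alpha$ | $\kappa_S$ | $k_\theta$ |
|---|---|---|---|---|
| $S_6$ | 0.06 | −10 | 3.742 | 3.761 |
| $S_6$ | 0.06 | −5 | 3.831 | 3.861 |
| $S_8$ | 0.11 | −5 | 3.860 | 3.866 |
| $S_8$ | 0.11 | −2 | 3.997 | 4.007 |
| $S_5$ | 0.2 | −2 | 3.965 | 4.015 |
| $S_5$ | 0.2 | 0 | 4.149 | 4.217 |
| $S_5$ | 0.2 | 5 | 4.835 | 4.849 |

The energy gain can be substantial. At $(\alpha,\kappa)=(-2.5,4)$, we have $e_0=-1.5625$ and $e_4=e_A\approx-1.581$. The stripe $S_8$, which fits on the 8×8 lattice, has

$$e=\frac{235.2514-41-210.64}{8}=-2.048575.$$

The band is also wide enough to meet the 200×100 parameter grid of Ref. [3]. For $S_8$ and $\theta=0.11$, the set $\{\kappa_S<\kappa<k_\theta\}$ is convex. It contains the points

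$$(-5,\,3.865),\quad(-4,\,3.865),\quad(-2.5,\,3.975),\quad(-2.25,\,3.975).$$

These span a trapezoid of height $0.11$ and width at least $0.25$. The grid spacings are at most $10/99$ in $\kappa$ and $20/199$ in $\alpha$, so the trapezoid contains grid points.

### C. Complete diagram in the deeply ordered regime

**Theorem 3.** *There is a constant $\alpha_0<0$ with the following property. For all $\alpha\le\alpha_0$, all $\kappa\ge0$ and all $N$ divisible by 4, the minimum energy per site is $e_4$. The ground states are exactly those FE, AFE A and AFE B states that attain it.*

The proof is in Appendix A. In this regime, the two first-order lines are exactly $\kappa=\kappa_c(\alpha)$ and $e_A=e_B$. Equation (15) gives

$$2\sqrt3\le\kappa_c\le2\sqrt3+|\alpha|^{-1/2}.$$

For $\kappa x\ge1$ we have $e_B(x)-e_A(x)=(24-\kappa^2/2)x^2+1/4$. The second line therefore lies at $\kappa=4\sqrt3+O(1/|\alpha|)$.

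## V. Discussion

### A. Use of descriptors

The descriptors of Ref. [3] use the wave vectors $(0,0)$, $(\pi,0)$, $(\pi,\pi)$, $(\pi/2,0)$, $(\pi/2,\pi/2)$ and their rotations. That work argues that this set is sufficient for the present potential.

The polarization of $S_8$ changes sign under $k\to k+4$. Its Fourier components therefore lie at odd multiples of $(-\pi/4,\pi/4)$, and none of these belongs to the set. All five polarization intensities vanish, exactly as in PE, although $|s|\ge1.2$ at every site. The same intensities vanish for $S_5$. The descriptors can register these stripes only through the hidden field.

The lattice size is a separate restriction, since periods five and six do not fit on an 8×8 lattice. A new search should use a denser set of wave vectors and several lattice sizes. It can omit the regions of Theorem 1.

### B. Identified phases

The condition $R=0$ shows that A and A′ exhaust the variants of AFE A. For the polarization in Eq. (3), $\psi$ and $D$ are constant along each main diagonal, so $\phi$ is too. The field $\phi$ is also constant along each antidiagonal. It therefore equals $\pm Z$ on each of the two checkerboard sublattices. Equal signs give A′, and opposite signs give A.

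Together, Theorems 2 and 3 show that the missed band has finite length along the FE–A line. The proof indicates the mechanism. Long-period stripes gain energy by adjusting the polarization amplitude, but they force the hidden-field amplitude to vary. The cost of that variation grows as $|\alpha|^{1/2}$, while the gain stays bounded.

### C. Limitations

Theorem 2 excludes the reported phases from the band, but it does not identify the minimizers there. Other periods or two-dimensional textures may lie below our stripes.

We have not computed $\alpha_0$, and Theorem 2 shows that $\alpha_0<-10$. AFE A is thus proved to be a phase of the model, but it is not certified inside the original window.

All statements concern the potential as printed in Ref. [3]. We ran no simulations and trained no network. The stripe energies are unaffected by the sign convention for $r$ noted in Sec. II B, because $r=0$ in every stripe.

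## VI. Summary

We have certified more than 61% of a machine-learned phase diagram, for all lattice sizes divisible by four, and determined all ground states for sufficiently negative $\alpha$. We have also shown that the four-phase diagram is incomplete, even on the lattice used to construct it. In the thermodynamic limit there is no direct transition from FE or PE to AFE A anywhere in $-10\le\alpha\le5$. Determining the sequence of ground states inside this band is the natural next problem.

## Appendix A: Proof of Theorem 3

By Theorem 1, we may assume $\sqrt6\le\kappa\le7.12$. Then $K=\kappa^2/2\in[3,26]$. Put $\alpha=-p^2$, with $p$ large. The positive constants $C$ and $c_0$, and all $O(\cdot)$ terms, are independent of $p$, $\kappa$ and $N$.

We use a defect-counting argument of Peierls type [7,13]. Round the polarization at each site to a nearest unit vector $\sigma\in\{\pm e_r,\pm e_s\}$. In steps 1–3 the plaquette variables refer to $\sigma$.

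### 1. Classification of plaquettes

Let $h(t)=Kt^2-F(t)$. This function is nondecreasing in $|t|$, and $0\le h(t)\le\kappa|t|$. Equation (9) with $\mu=K$ gives

$$\Phi[p\sigma]=-\tfrac14N^2p^4+\sum\big[p^2q+h(pD)\big],$$

$$q=6-K+K(a'^2+b'^2)-6(a'd'+b'c')+20(c^2+d^2)-(2K-8)cd.$$

Suppose first that the two spins on each diagonal are collinear. Then exactly one of $a,a',c,c'$ and exactly one of $b,b',d,d'$ is nonzero, and these equal $\pm1$. The values of $q-(6-K)$ are shown below. Upper signs apply when the two nonzero variables have product $+1$.

| | $b$ | $b'$ | $d$ | $d'$ |
|---|---|---|---|---|
| $a$ | $0$ | $K$ | $20$ | $0$ |
| $a'$ | $K$ | $2K$ | $K+20$ | $K\mp6$ |
| $c$ | $20$ | $K+20$ | $40\mp(2K-8)$ | $20$ |
| $c'$ | $0$ | $K\mp6$ | $20$ | $0$ |

We call the following six types *low*.

| Type | Nonzero variables | $q$ | $\lvert D\rvert$ |
|---|---|---|---|
| FE | $a'd'=1$ or $b'c'=1$ | $0$ | 0 |
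| A | $(a,d')$ or $(c',b)$ | $6-K$ | 1 |
| B₊ | $ab=1$ | $6-K$ | 2 |
| B₀ | $cd=1$ | $54-3K$ | 0 |
| X | $ab=-1$ | $6-K$ | 0 |
| Y | $(c',d')$ | $6-K$ | 0 |

All other plaquettes are *high*, and they satisfy $q\ge8-K$. In the collinear case this follows from the first table.

Otherwise, by symmetry, suppose that the main diagonal carries perpendicular spins. Then $|a'|=|c|=|c'|=\frac12$, so $|a'd'+b'c'|\le\frac12$. For $|d|=0,\frac12,1$, the terms in $c$ and $d$ are at least

$$5,\qquad 10-\tfrac12|K-4|,\qquad 25-|K-4|,$$

respectively. Adding $Ka'^2=K/4$ makes each of these at least 5. Hence $q\ge6-K+5-3=8-K$.

### 2. Energy of the rounded configuration

*Neighbors* are plaquettes sharing an edge. A B₀ or Y plaquette has $s$-directed spins at corners 1 and 3, and $r$-directed spins at corners 2 and 4. Any low neighbor must therefore be B₊ or X. Such a neighbor has

$$ab=-r_2s_3,\quad -r_4s_1,\quad r_4s_3,\quad r_2s_1$$

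when it lies to the right, to the left, above, or below, respectively. Three facts follow.

- Every low neighbor of B₀ is B₊.
- Every low neighbor of X is Y.
- A Y plaquette with four low neighbors has B₊ on two opposite sides and X on the other two.

A *jump* is a pair of plaquettes sharing only a corner, with $D=0$ on one and $|D|\ge1$ on the other. Let $n_H,n_J,n_X,n_Y$ count high plaquettes, jumps, X plaquettes and Y plaquettes.

The four neighbors in the third fact form four jumps, and each jump has two common neighbors. Hence $n_Y\le n_J/2+4n_H$. The second fact gives $n_X\le n_Y+4n_H$. Therefore

$$n_X+n_Y\le n_J+12n_H.\tag{A1}$$

The three patterns of amplitude $p$ have the following energies per site, measured from $-p^4/4$:

$$\varepsilon_{FE}=0,\qquad \varepsilon_A=(6-K)p^2+h(p),\qquad \varepsilon_B=(30-2K)p^2+\tfrac12h(2p).$$

Let $\varepsilon_*$ be their minimum. Let $\beta$ be the indicator of type B₀, and let $\bar\beta$ be its mean over the four neighbors. Define

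$$\varepsilon=p^2q+h(pD)+t(\beta-\bar\beta),\qquad t=(K-24)p^2+\tfrac12h(2p).$$

The last term of $\varepsilon$ sums to zero over the lattice. Among low plaquettes, only B₊ can have $\bar\beta\ne0$. We obtain the following bounds.

- Types FE, A and B₀ have $\varepsilon=\varepsilon_{FE}$, $\varepsilon_A$ and $\varepsilon_B$, respectively.
- On B₊, $\varepsilon$ is affine in $\bar\beta$. It is at least $\varepsilon_A$ at $\bar\beta=0$ and equals $\varepsilon_B$ at $\bar\beta=1$. Thus $\varepsilon\ge\varepsilon_*$.
- On X and Y, $\varepsilon=\varepsilon_A-h(p)\ge\varepsilon_*-\kappa p$.
- On a high plaquette, $\varepsilon\ge[8-K-(K-24)_+]p^2-Cp\ge\varepsilon_*+2p^2-Cp$, after enlarging $C$.

### 3. Regular sites

Call a site *regular of type* $I\in\{FE,A,B\}$ if $\sigma$ agrees with a pattern of that type on the 5×5 square centered on it. Squares are taken in the periodic extension of the lattice. Adjacent regular sites have the same type.

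We claim that a site is regular whenever the surrounding 11×11 square contains no high plaquette and no jump. In such a square all diagonals are collinear, so the spin axis is constant on each checkerboard sublattice. There are two cases.

*The axes agree*, say along $s$. All plaquettes are then FE or A, and $s$ depends only on $k$. Since there are no jumps, plaquettes $k$ and $k+2$ have the same type. If both are FE, then $s_{k-1}=\dots=s_{k+3}$, so plaquette $k+1$ is FE too. Only one type therefore occurs. It gives the uniform pattern or the ↑↑↓↓ pattern.

*The axes differ.* A Y plaquette away from the edge of the square would create jumps. The central part therefore consists of B₀ and B₊ plaquettes. There $a'=b'=c'=d'=0$ and $c=d$, which gives pattern B as in Theorem 1(c).

This proves the claim. Let $n_I$ count regular sites of type $I$, and let $n_0$ count the remaining sites. Then

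$$n_0\le C(n_H+n_J).\tag{A2}$$

The plaquette at a regular site of type $I$ has $\varepsilon=\varepsilon_I$. Write $e_{FE}(x)=\alpha x^2/2+x^4/4$, with minimum $e_{FE}=e_0$. Since $\varepsilon_*-p^4/4\ge e_4$, step 2 gives

$$\Phi[p\sigma]\ge\sum_In_I\,e_I(p)+n_0e_4+(2p^2-Cp)n_H-\kappa p\,n_J.\tag{A3}$$

### 4. Relaxation of the amplitudes

Equation (5) gives $e_I'(x)=x(x^2-p^2)+O(x)$. The optimal amplitudes therefore satisfy $p_I=p+O(1/p)$. Define $P^0=p_I\sigma$ at regular sites of type $I$, and $P^0=p\sigma$ elsewhere.

Use the plaquette energy $G-F(D)$ plus the mean of $V_{\rm soft}$ over the four corners. Passing from $p\sigma$ to $P^0$ changes each plaquette energy by $O(1)$. Inside FE and A regions, the change is $e_I-e_I(p)$. Inside B regions, this is the mean of the changes on B₊ and B₀. A horizontal shift pairs these two types, leaving $O(n_0)$ plaquettes unpaired. Hence

$$\Phi[P^0]-\Phi[p\sigma]=\sum_In_I\,[e_I-e_I(p)]+O(n_0).\tag{A4}$$

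Each perfect pattern of amplitude $p_I$ is a critical point of $\Phi$. This is immediate for FE. In A or B, $|D|$ takes only one nonzero value, so $F'(D)=2\mu D$ on the whole pattern for a single $\mu$. The gradient of $\Phi$ is then that of $\sum V_{\rm soft}+N^2Q_\mu$.

For A, use Eq. (9). Here $a'=b'=c=d=0$, and the gradient of $\sum(a'd'+b'c')$ is proportional to the sum of the four neighboring polarizations, which vanishes. For B, use Eq. (11), where the primed variables and $c-d$ all vanish. In both cases the gradient of $\Phi$ is a site-independent multiple of $P$. That multiple is zero at the optimal amplitude.

It follows that $\nabla\Phi[P^0]$ vanishes at every site whose 3×3 neighborhood is regular. At the remaining sites, at most $9n_0$ in number, it is $O(p)$.

Put $\delta=P-P^0$. At a site with $|P^0|=\tilde p$,

$$V_{\rm soft}=\Big[\tfrac14(\rho-\tilde p^2)^2+\tfrac12r^2s^2\Big]+\tfrac12(\tilde p^2-p^2)\rho+\text{const}.$$

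Consider the closed quadrant of vectors for which $\sigma$ is a nearest direction. There the bracket has a single zero, at $P^0$. This zero is nondegenerate, and the bracket grows quartically. By scaling and compactness, the bracket is at least a fixed positive multiple of $\tilde p^2|\delta|^2$.

All other terms of $\Phi$ have gradients with a uniformly bounded Lipschitz constant. For large $p$ we therefore obtain

$$\Phi[P]\ge\Phi[P^0]+\nabla\Phi[P^0]\cdot\delta+2c_0p^2\sum|\delta|^2\ge\Phi[P^0]-Cn_0+c_0p^2\sum|\delta|^2.\tag{A5}$$

### 5. Cost of a jump

We claim that, for large $p$,

$$c_0p^2\sum|\delta|^2+R\ge4\kappa p\,n_J.\tag{A6}$$

A jump involves seven sites, and each site belongs to a bounded number of jumps. The first term thus pays for every jump containing a site with $|\delta|>1$.

For any other jump, the actual field $P$ gives $Z_1^2\ge\kappa p-C$ on one plaquette and $Z_2^2\le C$ on the other. The two plaquettes are joined by a bond of $V'_{\rm hard}$, acting on either $\phi$ or $\psi$. Call the values of that field $y_1$ and $y_2$. Each hidden variable belongs to two bonds, so Eq. (6) assigns to this bond the energy

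$$\tfrac18(y_1^2-Z_1^2)^2+\tfrac18(y_2^2-Z_2^2)^2+5(y_1-y_2)^2.$$

Suppose this were less than $4\kappa p$. Then $y_1^2\ge\kappa p-O(\sqrt p)$ and $y_2^2=O(\sqrt p)$. The last term would be at least $5\kappa p-O(p^{3/4})$, a contradiction for large $p$. This proves Eq. (A6).

### 6. Conclusion

Combining Eqs. (A2)–(A6) gives

$$V-N^2e_4\ge\sum_In_I(e_I-e_4)+(2p^2-Cp)\,n_H+(3\kappa p-C)\,n_J.$$

For $p$ above an absolute constant, the right side is nonnegative. The value $N^2e_4$ is attained by one of the patterns, so it is the minimum.

Any minimizer has $n_H=n_J=0$. By step 3, $\sigma$ is then a single perfect pattern, of some type $I$. Equation (A5) becomes

$$V\ge N^2e_I+c_0p^2\sum|\delta|^2+R.$$

Hence $e_I=e_4$, $\delta=0$ and $R=0$. ∎
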